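# A short proof that almost all very short intervals contain products of at most two primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Matomäki's theorem on almost primes in almost all intervals of length $h\log X$. We obtain the full range $2\le h\le X^{1/100}$ and the exceptional set $O(X/h)$. Beyond elementary tools, the only inputs are the classical linear sieve and Weil's bound for Kloosterman sums.

## 1. Introduction

Let $\Omega(n)$ and $\omega(n)$ count the prime factors of $n$ with and without multiplicity.

**Theorem** (Matomäki [Ma, Theorem 1.1]). *There is a constant $c>0$ such that, for $X\ge2$ and $2\le h\le X^{1/100}$,*
$$
\sum_{\substack{x-h\log X<n\le x\\ p\mid n\Rightarrow p>X^{1/8}}}\mathbf 1_{\Omega(n)\le2}\ \ge\ ch
$$
*for all $x\in(X/2,X]$ outside a set of measure $O(X/h)$.*

### Previous work

Following Friedlander [F1], Friedlander and Iwaniec [FI, Chapter 6] found integers with at most 19 prime factors in almost all intervals of length $h\log X$, as $h\to\infty$. Mikawa [Mi] obtained two prime factors for length $h(\log X)^5$.

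Matomäki's proof uses Richert's weighted sieve and has two long parts. One is an exact variance formula, followed by a mean-square analysis of $\beta$-sieve weights. The other estimates correlations of sieve weights beyond level $X^{1/2}$. It uses two bounds from the spectral theory of Deshouillers and Iwaniec [DI], Vaughan's identity and well-factorable weights.

I know of two later simplifications.

- Pandey [P] extended the result to arithmetic progressions. He replaced the spectral theory by Weil's bound, following Mikawa, as suggested in [Ma]. His theorem covers $h\le X^{c}$ for an unspecified small $c$. The proof keeps the variance formula and the $\beta$-sieve estimates of [Ma], and applies well-factorability to both moduli.
- Friedlander [F2] simplified the mean-square inequality for the $\beta$-sieve, using an identity of Selberg.

### What is new

The new contribution is a proof of the full theorem in which both long parts are replaced.

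1. **The variance is controlled by a norm that is multiplicative over disjoint sets of primes.** We sift the small primes by a product of truncated inclusion–exclusion sums, so trivial bounds on each factor suffice (Lemmas 1 and 3). This replaces the exact variance formula, the $\beta$-sieve and its mean-square inequality, the fundamental lemma and Shiu's theorem.
2. **One dispersion estimate handles all correlations** (Lemma 5). It factors only one of the two moduli and uses only Weil's bound. It is strong enough for $h\le X^{1/100}$.
3. **No prime is decomposed.** We lower the sieve level slightly for the largest primes in Richert's weight. Every large modulus then has a suitable divisor (Lemma 6). Neither Vaughan's identity nor the well-factorable form of the linear sieve is needed.

Several ideas are borrowed. The second-moment strategy and the quadratic form defining the norm come from [F1]. Sifting small and large primes separately follows [Ma], and the logarithmic weights are Richert's [R]. The product sieve is the Brun–Hooley sieve [FH], used for a related problem in [MR, §10]. Lemma 5 is an instance of Linnik's dispersion method, with a use of complementary divisors and reciprocity familiar from work such as [DFI]. Lemma 6 adapts Iwaniec's greedy factorisation [FI, §12.7].

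### Notation

We assume that $X$ is large, since the theorem is trivial for bounded $X$. We write $e(t)=e^{2\pi it}$ and $\widehat\phi(t)=\int\phi(x)e(-tx)\,dx$. The notation $a\sim A$ means $A\le a<2A$. Implied constants may depend on $\varepsilon>0$.

We freely use Mertens' estimates, the divisor bound $\tau(n)\ll n^\varepsilon$, and
$$
\sum_{n\le Y}(n,m)\le\tau(|m|)Y,\qquad \sum_{n\le Y}\frac{(n,m)}n\le\tau(|m|)(1+\log Y)\qquad(m\ne0,\ Y\ge 1). \tag{1}
$$

For a periodic function $F$ on $\mathbb Z$, let $\mathbb EF$ be its mean. We say that $F$ has *mass* at most $\mathfrak m$ if it is a linear combination of indicators of residue classes, with coefficients whose absolute values sum to at most $\mathfrak m$. Mass is submultiplicative, because two residue classes meet in a residue class or not at all. For such $F$ and compactly supported $\phi$ of total variation $\operatorname{Var}\phi$, comparing each sum with an integral gives
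$$
\sum_n\phi(n)F(n)=\mathbb EF\int\phi+O(\mathfrak m\operatorname{Var}\phi). \tag{2}
$$

### The two quoted results

**The linear sieve** [FI, §6.4 and §12.1]. Let $2\le w<z$ and $Y>1$. Let $J$ be the indicator of the integers with no prime factor in $[w,z)$. Let $S_Y^+(n)$, respectively $S_Y^-(n)$, be the sum of $(-1)^r$ over the divisors $p_1\cdots p_r$ of $n$, with $r\ge0$, such that $z>p_1>\dots>p_r\ge w$ and
$$
p_1\cdots p_{m-1}p_m^3<Y\quad\text{for all odd, respectively even, } 1\le m\le r.
$$
Then $S_Y^-\le J\le S_Y^+$. As $z\to\infty$, uniformly in $w$,
$$
\mathbb ES^+_{z^3}\le\big(\tfrac23e^\gamma+o(1)\big)\mathbb EJ,\qquad 
\mathbb ES^-_{z^4}\ge\big(\tfrac12e^\gamma\log3-o(1)\big)\mathbb EJ. \tag{3}
$$

**Weil's bound** [IK, Corollary 11.12]. The sum $\mathrm{Kl}(u,v;m)=\sum^*_{x\bmod m}e((ux+v\bar x)/m)$ has absolute value at most $\tau(m)(u,v,m)^{1/2}m^{1/2}$.

We use it in the following form. If $\mathcal I$ is an interval of length $O(m)$ and $F$ has mass at most $\mathfrak m$, then
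$$
\sum_{x\in\mathcal I,\ (x,m)=1}F(x)\,e(v\bar x/m)\ll\mathfrak m\,m^{1/2+\varepsilon}(v,m)^{1/2}. \tag{4}
$$
Indeed, the indicator of a residue class is an average of functions $e(\alpha(x-x_0))$, so it suffices to treat $F(x)=e(\alpha x)$ with $\alpha$ real. The sum then equals
$$
\frac1m\sum_{u\bmod m}\mathrm{Kl}(u,v;m)\sum_{x\in\mathcal I}e\big((\alpha-u/m)x\big),
$$
and the absolute values of the geometric sums add up to $O(m\log 2m)$.

## 2. Reduction to the construction of a minorant

A *divisor sum* is a function $f(n)=\sum_{d\mid n}f_d$ with finitely many nonzero real coefficients $f_d$. Put
$$
c_q=\sum_{d\equiv0\ (q)}\frac{f_d}d,\qquad 
\|f\|^2=\sum_{q\ge1}q\,c_q^2=\sum_{d,d'}f_df_{d'}\frac{\sigma((d,d'))}{dd'}, \tag{5}
$$
where $\sigma$ is the sum-of-divisors function. The first expression shows that $\|\cdot\|$ satisfies the triangle inequality. We say that $f$ *uses* the primes dividing those $d$ for which $f_d\ne0$.

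**Lemma 1.**

(a) *We have $(\mathbb Ef)^2\le\mathbb E(f^2)\le\|f\|^2$. For every integer $H\ge1$,*
$$
\mathbb E\Big[\Big(\sum_{0\le j<H}\big(f(n-j)-\mathbb Ef\big)\Big)^2\Big]\le H\|f\|^2.
$$

(b) *If $f$ and $f'$ use disjoint sets of primes, then $\mathbb E(ff')=\mathbb Ef\,\mathbb Ef'$ and $\|ff'\|=\|f\|\,\|f'\|$.*

(c) *If $f_d$ is supported on squarefree products of primes from $\mathcal P$, and $|f_d|\le\eta2^{\omega(d)}$, then $\|f\|\le\eta\exp\big(5\sum_{p\in\mathcal P}1/p\big)$.*

*Proof.* (a) Expanding $\mathbf 1_{d\mid n}$ in additive characters gives $f(n)=\sum_qc_q\sum^*_{a\bmod q}e(an/q)$. Hence $\mathbb Ef=c_1$ and $\mathbb E(f^2)=\sum_q\varphi(q)c_q^2$. The displayed variance equals
$$
\sum_{q>1}c_q^2\ \sum_{a\bmod q}^{*}\Big|\sum_{0\le j<H}e(aj/q)\Big|^2.
$$
In the innermost sum we may replace $H$ by its least nonnegative residue $H'$ modulo $q$. Extending the sum over $a$ to all residues then bounds it by $qH'\le qH$.

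(b) This follows from the multiplicativity of $1/d$ and of the kernel in (5).

(c) By (5), $\|f\|^2\le\eta^2\prod_{p\in\mathcal P}\big(1+4/p+4(p+1)/p^2\big)$. Each factor is at most $1+10/p$. ∎

Fix a smooth $g_0\ge0$ supported in $[1/3,2]$ and equal to $1$ on $[2/5,1]$. Throughout, $g$ denotes any translate $g_0(\cdot+\xi)$ with $0\le\xi\le1/12$, and estimates are uniform in $\xi$. Thus $g$ is supported in $[1/4,2]$. Define
$$
\mathcal R_g(F)=\sum_ng(n/X)F(n)-X\,\mathbb EF\int g .
$$
By (2), $\mathcal R_g(F)\ll\mathfrak m$ if $F$ has mass at most $\mathfrak m$.

**Proposition 2.** *Let $z=X^{11/80}$. There is a divisor sum $W$ of mass $O(X^{0.56})$ with the following properties.*

(i) *$W\le1$. If $1\le n\le X$ and $W(n)>0$, then $\omega(n)\le2$ and $n$ has no prime factor below $z$.*

(ii) *$\mathbb EW\gg1/\log X$.*

(iii) *$\|W\|^2\ll1/\log X$ and $\sum_{1\le n\le2X}W(n)^2\ll X/\log X$.*

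(iv) *$\mathcal R_{g_0}\big(W(n-i)W(n-j)\big)\ll X^{0.9899}$ for distinct integers $i,j\in[0,X/12]$.*

*Deduction of the theorem.* Put $H=\lfloor h\log X\rfloor$ and $M=\mathbb EW$, so that $1/\log X\ll M\le1$. Let
$$
Z(n)=\sum_{0\le j<H}W(n-j)-HM .
$$
By Lemma 1(a) and (iii), $\mathbb E(Z^2)\ll H/\log X$.

To bound $\mathcal R_{g_0}(Z^2)$ from above, expand the square. Each of the $H$ terms $W(n-j)^2$ has nonnegative mean, so it contributes at most $O(X/\log X)$ by (iii). The products with distinct shifts contribute $O(H^2X^{0.9899})$ by (iv). The terms involving $M$ contribute $O(H^2X^{0.56})$. Since $H\le X^{0.01}\log X$, we obtain
$$
\sum_{2X/5\le n\le X}Z(n)^2\ll\frac{HX}{\log X}.
$$
By Chebyshev's inequality, all but $O(X/h)$ integers $n\in[2X/5,X]$ satisfy
$$
\sum_{0\le j<H}W(n-j)\ge HM/2\gg h.
$$

Discard also those $n$ for which some $n-j$, with $0\le j<H$, is divisible by the square of a prime $p\ge z$. There are $O(HX/z)=O(X/h)$ of these. For each remaining $n$, property (i) shows that $\gg h$ of the integers $n-j$ have $\Omega(n-j)\le2$ and no prime factor below $z$. These integers lie in $(x-h\log X,x]$ whenever $\lfloor x\rfloor=n$. As $z>X^{1/8}$, the theorem follows. ∎

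## 3. The minorant

Let $K$ be a large fixed integer, chosen in §3.3. Put
$$
\delta=\frac1{8000K},\qquad w=X^\delta .
$$

### 3.1. Small primes

Let $I$ be the indicator of the integers with no prime factor below $w$.

**Lemma 3.** *There are divisor sums $U,V$ using only primes below $w$, with coefficients supported on $d\le X^{0.001}$ and satisfying $|U_d|\le1$ and $|V_d|\le\log X$, such that*
$$
0\le U-I\le V,\qquad\mathbb EV\ll4^{-K}\,\mathbb EI,\qquad\|U\|^2+\|V\|^2\ll1/\log w .
$$
*The implied constants do not depend on $K$.*

*Proof.* Split the primes below $w$ into $O(\log\log X)$ blocks
$$
\mathcal P_j=\{p:\ w^{1/2^j}\le p<w^{2/2^j}\},\qquad j\ge1.
$$
Each satisfies $\sum_{p\in\mathcal P_j}1/p\ll1$. Let $I_j(n)$ be the sum of $\mu(d)$ over the divisors $d$ of $n$ composed of primes in $\mathcal P_j$, so that $I=\prod_jI_j$. Let $U_j$ and $U_j^-$ be the same sum restricted to $\omega(d)\le2Kj$ and to $\omega(d)\le2Kj-1$, respectively. The Bonferroni inequalities give $U_j^-\le I_j\le U_j$. Define
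$$
U=\prod_jU_j,\qquad V=\sum_j(U_j-U_j^-)\prod_{i\ne j}U_i .
$$
Then
$$
0\le U-I=\sum_j(U_j-I_j)\prod_{i<j}I_i\prod_{i>j}U_i\le V.
$$
The bounds on the coefficients are clear. Since $\sum_j2Kj\cdot2/2^j\le8K$, they are supported on $d\le w^{8K}=X^{0.001}$.

The coefficients of $U_j-I_j$ and of $U_j-U_j^-$ vanish unless $\omega(d)\ge2Kj$. By Lemma 1(c) with $\eta=4^{-Kj}$, both functions have norm, and hence mean, $O(4^{-Kj})$. Also $\|I_j\|\ge\mathbb EI_j\gg1$. Thus, with $\nu$ denoting either $\mathbb E$ or $\|\cdot\|$,
$$
\nu(U_j)\le\big(1+O(4^{-Kj})\big)\nu(I_j),\qquad\nu(U_j-U_j^-)\ll4^{-Kj}\nu(I_j).
$$
Lemma 1(b) now gives $\nu(U)\ll\nu(I)$ and $\nu(V)\ll4^{-K}\nu(I)$. Finally, by (5),
$$
\|I\|^2=\prod_{p<w}\Big(1-\frac1p+\frac1{p^2}\Big)\ll\frac1{\log w}.\qquad∎
$$

### 3.2. Large primes

Put
$$
T=X^{1/140},\qquad D=z^4=T^{77},\qquad y=T^{67}.
$$
For primes $z\le p<y$, put
$$
D_p=\min\Big(\frac{T^{77}}p,\frac{T^{137}}{p^2}\Big),\qquad\rho_p=\frac{\log(y/p)}{\log(y^3/X)} .
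$$
Then $w^3<T^3\le D_p\le z^3$ and $0<\rho_p<1$. With $S^\pm_Y$ the linear sieve sums for $[w,z)$, define
$$
G(n)=S_D^-(n)-\sum_{\substack{z\le p<y\\p\mid n}}\rho_p\,S^+_{D_p}(n).
$$
This is a divisor sum with $|G_d|\le1$. Its coefficients are supported on squarefree numbers
$$
d=p_0p_1\cdots p_r,\qquad z>p_1>\dots>p_r\ge w, \tag{6}
$$
where $p_0$ is $1$ or a prime in $[z,y)$. With $D_1=D$, these numbers satisfy
$$
p_1\cdots p_{m-1}p_m^2\le D_{p_0}\qquad(1\le m\le r). \tag{7}
$$
This follows from the sieve condition at $m$ or at $m-1$, except when $m=p_0=1$, where it follows from $z^2\le D$. In particular $d/p_0\le D_{p_0}$, so
$$
d\le D,\qquad p_0d\le T^{137},\qquad r\le1/\delta. \tag{8}
$$

**Lemma 4.** *There is an absolute constant $c_0>0$ such that $\mathbb EG\ge c_0\delta$ once $X$ is large in terms of $K$.*

*Proof.* The sum $S^+_{D_p}$ involves only primes below $D_p^{1/3}\le z$. We may therefore apply (3) to it with $D_p^{1/3}$ in place of $z$. By (3) and Mertens' formula,
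$$
\mathbb ES^+_{D_p}\le(2e^\gamma+o(1))\frac{\log w}{\log D_p},\qquad
\mathbb ES_D^-\ge(2e^\gamma\log3-o(1))\frac{\log w}{\log D}.
$$
For $p=T^t$ we have $\rho_p=(67-t)/61$. Partial summation gives
$$
\mathbb EG\ge\frac{280e^\gamma\delta}{61}\left(\frac{61}{77}\log3-\int_{77/4}^{67}\frac{(67-t)\,dt}{t\min(77-t,\,137-2t)}-o(1)\right).
$$
Splitting at $t=60$ and using partial fractions, the integral equals
$$
\frac1{77}\Big(67\log\frac{240}{77}-10\log\frac{231}{68}\Big)+\frac1{137}\Big(67\log\frac{67}{60}-\frac32\log\frac{17}3\Big).
$$
This is less than $0.831+0.035=0.866$, whereas $\frac{61}{77}\log3>0.870$. ∎

### 3.3. Proof of Proposition 2(i)–(iii)

Define
$$
W=GU-V .
$$
By (8) and Lemma 3, its mass is $O(DX^{0.001})=O(X^{0.551})$.

**(i)** The sieve inequalities give
$$
G(n)\le J(n)\Big(1-\sum_{z\le p<y,\ p\mid n}\rho_p\Big)\le1 .
$$
Hence
$$
W\le GU-(U-I)=GI-(1-G)(U-I)\le GI\le1 .
$$
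If $W(n)>0$, then $I(n)=J(n)=1$, so $n$ has no prime factor below $z$. Moreover the sum of the $\rho_p$ above is less than $1$. If such an $n\le X$ had three distinct prime factors $p,p',p''$, that sum would be at least
$$
\frac{\log(y^3/(pp'p''))}{\log(y^3/X)}\ge1,
$$
because $\log(y/p)\le0$ for any omitted prime $p\ge y$. So $\omega(n)\le2$.

**(ii)** Since $G$ and $U$ use disjoint sets of primes and $U\ge I$,
$$
\mathbb EW=\mathbb EG\,\mathbb EU-\mathbb EV\ge\Big(\frac{c_0}{8000K}-O(4^{-K})\Big)\mathbb EI .
$$
Fix $K$ so large that the bracket is positive. Then $\mathbb EW\gg1/\log X$. From now on $K$ and $\delta$ are absolute constants.

**(iii)** Lemma 1(c) gives $\|G\|\ll1$. Hence $\|W\|\le\|G\|\|U\|+\|V\|\ll(\log X)^{-1/2}$.

A positive integer $n\le2X$ has $O(1)$ prime factors $p\ge w$, so $G(n)\ll1$. By (2) and Lemma 1(a),
$$
\sum_{1\le n\le2X}W(n)^2\ll\sum_{1\le n\le2X}\big(U(n)^2+V(n)^2\big)\ll X\big(\|U\|^2+\|V\|^2\big)+X^{0.003}\ll\frac X{\log X}.\qquad∎
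$$

## 4. A dispersion estimate

For an integer $k$ with $0<|k|\le X$, put
$$
\Delta(d,q)=\mathcal R_g\big(\mathbf 1_{d\mid n}\mathbf 1_{q\mid n-k}\big).
$$

**Lemma 5.** *Let $1\le A,B,Q\le X$ with $AQ\le X$, and let $\beta_b$ be complex numbers with $|\beta_b|\le1$. Then*
$$
\Sigma:=\sum_{a\sim A}\sum_{q\sim Q}\Big|\sum_{b\le B}\beta_b\Delta(ab,q)\Big|\ll X^{1/2+\varepsilon}\Big(AQ+AB^2+B(X/A)^{3/2}\Big)^{1/2}.
$$

*Proof.* Put $N=X/A$, so that $N\ge Q$.

**Step 1: centring and Cauchy–Schwarz.** The average of $\mathbf 1_{b\mid n}$ along a progression of difference $q$ is
$$
v_{b,q}(n)=\frac1b\sum_{s=1}^b\mathbf 1_{b\mid n+qs}=\frac{(b,q)}b\mathbf 1_{(b,q)\mid n}.
$$
Define
$$
u_{b,q}(n)=\mathbf 1_{b\mid n}-v_{b,q}(n),\qquad F_q(n)=\sum_{b\le B}\beta_bu_{b,q}(n).
$$
The condition $an\equiv k\pmod q$ is invariant under $n\mapsto n+q$. So its indicator has the same mean when multiplied by $v_{b,q}(n)$ as when multiplied by $\mathbf 1_{b\mid n}$. Applying (2) to the former product gives
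$$
\Delta(ab,q)=\sum_{n:\ an\equiv k\ (q)}g(an/X)\,u_{b,q}(n)+O\big((b,q)/b\big).
$$
By (1), the error terms contribute $O(AQX^\varepsilon)$ to $\Sigma$. This is acceptable since $AQ\le X$.

For given $a,q$, the solutions $n$ form at most $(k,q)$ classes $c\bmod q$. By (1), there are $O(AQX^\varepsilon)$ such triples $(a,q,c)$. Fix a smooth $\psi\ge0$ supported in $[1/2,3]$ and equal to $1$ on $[1,2]$, and set
$$
\mathcal S=\sum_{q\sim Q}\ \sum_{c\bmod q}\ \sum_{a:\ ac\equiv k\ (q)}\psi(a/A)\Big|\sum_{n\equiv c\ (q)}g(an/X)F_q(n)\Big|^2 .
$$
By Cauchy–Schwarz over the triples, and since $\varepsilon$ is arbitrary, it suffices to prove
$$
\mathcal S\ll X^{O(\varepsilon)}\Big(X+\frac{XB^2}Q+\frac{BN^{5/2}}Q\Big). \tag{9}
$$

Expand the square, calling the two variables $n$ and $n+qr$:
$$
\mathcal S=\sum_{q\sim Q}\sum_{n,r}F_q(n)\overline{F_q(n+qr)}\sum_{a:\ an\equiv k\ (q)}\Psi_q(a/A),
$$
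where
$$
\Psi_q(\xi)=\psi(\xi)\,g(\xi n/N)\,g\big(\xi(n+qr)/N\big).
$$
We may restrict to $N/12\le n\le4N$ and $|r|\le4N/Q$. In particular there are $O(N/Q)$ values of $r$. In these ranges, for real $q\in[Q,2Q]$, each derivative of $\Psi_q$ in $\xi$ is bounded, and so is $q\,\partial_q\Psi_q$.

The sum over $a$ is empty unless $t=(n,q)$ divides $k$. In that case write $n=tn_1$, $q=tq_1$ and $k=tk_1$. Poisson summation gives
$$
\sum_{a:\ an\equiv k\ (q)}\Psi_q(a/A)=\frac{At}q\sum_{\ell\in\mathbb Z}\widehat\Psi_q\Big(\frac{\ell At}q\Big)\,e\Big(\frac{\ell k_1\overline{n_1}}{q_1}\Big). \tag{10}
$$

**Step 2: the frequency $\ell=0$.** Its contribution to $\mathcal S$ is
$$
\mathcal S_0=\sum_{q\sim Q}\ \sum_{\substack{c\bmod q\\(c,q)\mid k}}\frac{(c,q)}q\int\psi(a/A)\Big|\sum_{n\equiv c\ (q)}g(an/X)F_q(n)\Big|^2da .
$$
By positivity we may replace $(c,q)$ by $(k,q)$ and include all $c\bmod q$. Thus
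$$
\mathcal S_0\le\sum_{q\sim Q}\frac{(k,q)}q\int\psi(a/A)\sum_{b,b'\le B}\Big|\sum_{r,n}\phi_r(n)\,u_{b,q}(n)u_{b',q}(n+qr)\Big|\,da, \tag{11}
$$
where $\phi_r(x)=g(ax/X)\,g(a(x+qr)/X)$.

The mean over $n$ of $\mathbf 1_{b\mid n}\mathbf 1_{b'\mid n+qr}$ is
$$
\kappa(r)=\frac{\mathbf 1_{(b,b')\mid qr}}{[b,b']}.
$$
Replacing one or both indicators by the corresponding $v$ averages $\kappa$ over its period. Hence $u_{b,q}(n)u_{b',q}(n+qr)$ has mean $\kappa(r)-\mathbb E\kappa$ as a function of $n$. Its mass is at most $4$, and $\operatorname{Var}\phi_r\ll1$. By (2), the sum over $r,n$ in (11) equals
$$
\sum_r\big(\kappa(r)-\mathbb E\kappa\big)\int\phi_r\ +\ O(N/Q).
$$

The function $\kappa-\mathbb E\kappa$ has mean zero and mass at most $2/[b,b']$. The function
$$
r\longmapsto\int\phi_r=\frac Xa\int g(\xi)\,g(\xi+aqr/X)\,d\xi
$$
has total variation $O(N)$. By (2) again, the last sum over $r$ is $O(N/[b,b'])$. Since $\sum_{b,b'\le B}1/[b,b']\ll X^\varepsilon$, (1) and (11) give
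$$
\mathcal S_0\ll X^{O(\varepsilon)}A\big(N+B^2N/Q\big).
$$
These are the first two terms of (9).

**Step 3: the frequencies $\ell\ne0$.** Put $L_t=X^\varepsilon Q/(At)$. By the rapid decay of $\widehat\Psi_q$, the terms of (10) with $|\ell|>L_t$ contribute $O(1)$ to $\mathcal S$.

For the other terms, fix $t,\ell,r,n$ and sum over $q$. By the reciprocity law
$$
\frac{\overline{n_1}}{q_1}\equiv-\frac{\overline{q_1}}{n_1}+\frac1{n_1q_1}\pmod1,
$$
this sum is
$$
\sum_{\substack{q=tq_1\sim Q\\(q_1,n_1)=1}}\Theta(q)\,F_q(n)\overline{F_q(n+qr)}\;e\Big(-\frac{\ell k_1\overline{q_1}}{n_1}\Big), \tag{12}
$$
where
$$
\Theta(q)=\frac{At}q\,\widehat\Psi_q\Big(\frac{\ell At}q\Big)\,e\Big(\frac{\ell kt}{nq}\Big).
$$
Both $\ell At/q$ and $\ell kt/(nq)$ are $O(X^\varepsilon)$. Therefore, on $[Q,2Q]$,
$$
|\Theta(q)|+q|\Theta'(q)|\ll X^{2\varepsilon}/L_t.
$$

We next bound the mass of $F_q(n)\overline{F_q(n+qr)}$ *as a function of $q$*. By Möbius inversion,
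$$
v_{b,q}(n+qr)=v_{b,q}(n)=\sum_{d\mid(b,n)}\frac db\sum_{d'\mid b/d}\mu(d')\mathbf 1_{dd'\mid q}.
$$
This has mass at most $\tau(b)^2(b,n)/b$, which sums to $O(X^\varepsilon)$ over $b\le B$ by (1). The sum $\sum_{b\le B}\beta_b\mathbf 1_{b\mid n}$ is a constant of size at most $\tau(n)$. Each function $q\mapsto\mathbf 1_{b\mid n+qr}$ has mass at most $1$. So the product has mass $\ll BX^{O(\varepsilon)}$ as a function of $q$, and hence also as a function of $q_1$.

The variable $q_1$ runs over an interval of length $Q/t\ll n_1$. By (4) and partial summation, (12) is
$$
\ll X^{O(\varepsilon)}L_t^{-1}BN^{1/2}(\ell k,n).
$$
Sum this over $n\le4N$ using (1). Then sum over the $O(N/Q)$ values of $r$, over $0<|\ell|\le L_t$, and over $t\mid k$. The total is $\ll X^{O(\varepsilon)}BN^{5/2}/Q$, the last term of (9). ∎

## 5. Proof of Proposition 2(iv)

**Lemma 6.** *If $G_d\ne0$ and $d\ge T^{60}$, then $d$ has a divisor $A$ with $A\ge T^{60}$ and $Ad\le T^{137}$.*

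*Proof.* Write $d$ as in (6). If $p_0\ge T^{60}$, take $A=p_0$ and use (8).

Otherwise start from $d$ and, for $m=1,\dots,r$ in turn, delete the factor $p_m$ whenever the result is still at least $T^{60}$. Let $A\ge T^{60}$ be what remains. Since $p_0<T^{60}$, some $p_m$ with $m\ge1$ was kept. For the last such $m$ we have $Ap_{m+1}\cdots p_r/p_m<T^{60}$. By (7),
$$
Ad<T^{60}\,p_0p_1\cdots p_{m-1}p_m^2\le T^{60}D=T^{137}.\qquad∎
$$

Now expand $W(n-i)W(n-j)$ using $W=GU-V$. The terms containing $V$ have mass $O(X^{0.56})$ and are negligible. It remains to treat the correlation of $GU$ with itself.

**Boxes.** Sort the numbers (6) into *boxes* according to $r$ and the intervals $[2^\nu,2^{\nu+1})$ containing $p_0,\dots,p_r$. As $r\le1/\delta$, this writes $G=\sum_{\mathcal B}G_{\mathcal B}$ with $(\log X)^{O(1)}$ nonzero terms. For each of them choose $d_{\mathcal B}$ in the box with $G_{d_{\mathcal B}}\ne0$. Every product from the box is $\asymp d_{\mathcal B}$.

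It suffices to prove, for each pair of boxes, that
$$
\mathcal R_{g_0}\big((G_{\mathcal B}U)(n-i)\,(G_{\mathcal B'}U)(n-j)\big)\ll X^{0.9898+\varepsilon}. \tag{13}
$$
By the symmetry between $i$ and $j$, we may assume $d_{\mathcal B'}\le d_{\mathcal B}$. If $d_{\mathcal B}<T^{60}$, the function in (13) has mass $O(X^{6/7+0.002})$, and we are done.

Otherwise let $A$ be the divisor of $d_{\mathcal B}$ given by Lemma 6. It is the product of the factors $p_m$ of $d_{\mathcal B}$ over some set of indices $\mathcal A\subseteq\{0,\dots,r\}$. With $k=j-i$ and $g=g_0(\cdot+i/X)$, the left side of (13) is
$$
\sum_{d,q}(G_{\mathcal B}U)_d\,(G_{\mathcal B'}U)_q\,\Delta(d,q). \tag{14}
$$

**Separating the variables.** In $G_{\mathcal B}$, the variables $p_0,\dots,p_r$ are linked only by $O(1)$ inequalities of the forms
$$
p_{m+1}<p_m,\qquad p_0p_1\cdots p_{m-1}p_m^3<\lceil T^{77}\rceil,\qquad p_0^2p_1\cdots p_{m-1}p_m^3<\lceil T^{137}\rceil .
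$$
Each reads $u<v$ for positive integers $u,v\le X^2$. We remove them by the usual Fourier device (cf. [IK, Lemma 13.11]).

Let $\phi$ be the continuous trapezoidal function that equals $1$ on $[X^{-2},2\log X]$ and vanishes outside $(0,2\log X+X^{-2})$. For such $u,v$,
$$
\mathbf 1_{u<v}=\phi\big(\log(v/u)\big)=\int\widehat\phi(s)\,(v/u)^{2\pi is}\,ds .
$$
Since $\widehat\phi(s)\ll\min(\log X,|s|^{-1},X^2s^{-2})$, we have $\int|\widehat\phi|\ll\log X$. Each factor $(v/u)^{2\pi is}$ is a product of unimodular functions of the individual $p_m$. So, at the cost of a factor $(\log X)^{O(1)}$, the $p_m$ run independently, with weights of size at most $1$.

**Conclusion.** Let $a$ be the product of the variables $p_m$ with $m\in\mathcal A$. Let $b$ be the product of the other $p_m$ and of the divisor coming from $U$. Each value of $a$ or $b$ arises $O(1)$ times, because $r\ll1$ and $U$ uses only primes below $w$. Also $|(G_{\mathcal B'}U)_q|\le1$.

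After splitting $a$ and $q$ dyadically, (14) is therefore at most $(\log X)^{O(1)}$ times a supremum of sums $\Sigma$ as in Lemma 5. In these sums $a\asymp A\ge T^{60}$, and
$$
B\ll X^{0.001}d_{\mathcal B}/A\le X^{0.001}T^{17},\qquad Q\ll X^{0.001}d_{\mathcal B}.
$$
Since $Ad_{\mathcal B}\le T^{137}$, $d_{\mathcal B}\le T^{77}$ and $X/A\le T^{80}$, we have
$$
AQ\ll X^{0.001}T^{137},\qquad AB^2\ll X^{0.002}T^{94},\qquad B(X/A)^{3/2}\ll X^{0.001}T^{137}.
$$
All three are $O(X^{0.9796})$, because $137/140<0.9786$. Lemma 5 gives $\Sigma\ll X^{0.9898+\varepsilon}$, which proves (13). This completes the proof of Proposition 2, and hence of the theorem. ∎
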